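# Pointwise ℓ^r-sparse domination without the doubling condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the doubling assumption on the measure from Lorist's pointwise $\ell^r$-sparse domination theorem. Our principle holds for arbitrary measures on geometrically doubling quasi-metric spaces. It gives ordinary sparse operators over fixed dyadic grids, with constants independent of the measure. As an application we prove the $A_2$ theorem for non-homogeneous Calderón–Zygmund operators, with the classical Muckenhoupt characteristic, in every dimension. We also prove a converse, which shows in particular that the weak type hypotheses of Lerner–Ombrosi and Lorist are necessary.

## 1. Introduction

### 1.1. Setting

Let $(S,d)$ be a quasi-metric space, with $d(x,y)\le K(d(x,z)+d(z,y))$. We assume it is *geometrically doubling*: every ball is covered by boundedly many balls of half the radius. Let $\mu$ be a Borel measure such that all balls are Borel and $0<\mu(B)<\infty$. **We do not assume that $\mu$ is doubling.** Any Radon measure on $\mathbb R^d$ is allowed, with $S=\operatorname{supp}\mu$.

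A ball $B$ has a specified centre and radius $\ell(B)$, and $aB$ is its concentric dilate. We write $|\cdot|$ for the norms of the Banach spaces $X,Y$, and $\langle f\rangle_{p,E}=(\mu(E)^{-1}\int_E|f|^p\,d\mu)^{1/p}$. The space $L^p_b$ consists of the boundedly supported functions in $L^p(S;X)$. The letter $\mu$ also denotes the associated outer measure.

A *grid* is the union of a sequence $(\mathscr D_k)_{k\in\mathbb Z}$ of successively finer partitions of $S$ into bounded Borel sets, called cubes, such that each bounded set meets finitely many cubes of each $\mathscr D_k$. By [HK, Theorem 4.1] there are grids $\mathscr D^1,\dots,\mathscr D^m$ and a constant $\gamma_0$ such that
$$\text{every ball }V\text{ satisfies }V\subset Q\subset\gamma_0V\text{ for some }Q\in\mathscr D^1\cup\dots\cup\mathscr D^m.\tag{1.1}$$
Fix any such grids. In $\mathbb R^d$ one can take the usual $3^d$ shifted dyadic grids, intersected with $S$. We ignore null cubes, and if $\mu(S)<\infty$ we also count $S$ as a cube. By "the geometry" we mean $K$, the geometric doubling constant, $m$ and $\gamma_0$.

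A family of cubes is *$\eta$-sparse* if its members $Q$ have disjoint Borel subsets $E_Q$ with $\mu(E_Q)\ge\eta\mu(Q)$.

A map $T$ from $L^p_b$ to strongly measurable $Y$-valued functions is *$r$-sublinear* if
$$\Big|T\Big(\sum_kf_k\Big)\Big|\le C_r\Big(\sum_k|Tf_k|^r\Big)^{1/r}\quad\text{a.e.}$$
for all finite families of disjointly supported $f_k\in L^p_b$. Throughout, fix $\alpha\ge2K$ and put
$$\mathcal M^\#f(x)=\sup_{B\ni x}\ \operatorname*{ess\,sup}_{y,y'\in B}\big|T(f1_{S\setminus\alpha B})(y)-T(f1_{S\setminus\alpha B})(y')\big|.$$

### 1.2. Previous results

**Lorist's theorem** [Lo, Theorem 1.1], which extends [Le1, LO], assumes that $\mu$ is doubling and $\alpha$ is large. Let $p=\max(p_1,p_2)$. If $T$ is linear, $r$-sublinear and of weak type $(p_1,p_1)$, and $\mathcal M^\#$ is of weak type $(p_2,p_2)$, then every $f\in L^p_b$ admits a sparse family $\mathcal S$ with
$$|Tf|\lesssim\Big(\sum_{Q\in\mathcal S}\langle f\rangle_{p,Q}^r1_Q\Big)^{1/r}.$$

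Later work gave an operator-free version [LLO], cancellative and oscillatory refinements [CLR, Le2, D], and an upgrade to convex bodies [LL]. Non-doubling measures have been treated for martingale and dyadic operators [La, CLR, GL]. To my knowledge, none of these results removes doubling from the metric theorem.

For non-doubling measures on metric spaces, the best results I know concern Calderón–Zygmund operators.

* Qualitative $A_p$ bounds go back to Orobitg and Pérez [OP].
* Conde-Alonso and Parcet [CP] dominate by the composition of a sparse operator and a maximal operator. In the doubling case this gives the bound $[w]_{A_2}^2$.
* Volberg and Zorin-Kranich [VZ] dominate by an infinite series of sparse operators over David–Mattila cells $Q$, which depend on $\mu$. With $B_Q$ the ball attached to $Q$, their $L^2(w)$ bound is
$$\sup_Q\frac{w^{-1}(200B_Q)\,w(Q)}{\mu(aB_Q)\,\mu(Q)},\qquad a\ge200.$$
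They describe such a characteristic as not completely satisfactory. Even on the line, their bound involves averages over two different intervals, $I$ and $30I$.

Proving a non-homogeneous $A_2$ theorem is posed as the second part of [BC, Problem 3.2].

### 1.3. New results

We use Lerner's grand maximal truncation with a wider aperture $L\ge1$:
$$\mathcal N_Lf(x)=\sup_{B:\ x\in LB}\|T(f1_{S\setminus\alpha B})\|_{L^\infty(B;Y)}.$$

**Theorem A (arbitrary measures).** *There are $L\ge1$ and $\varepsilon\in(0,1)$, depending only on $\alpha$ and the geometry, with the following property. Let $1\le p<\infty$ and $0<r<\infty$. Let $T$ be $r$-sublinear, not necessarily linear. Suppose that for every ball $B$ and every $f\in L^p_b$ vanishing outside $B$,*
$$\mu\{x\in B:\ |Tf(x)|+\mathcal N_Lf(x)>A\langle f\rangle_{p,B}\}\le\varepsilon\mu(B).\tag{W}$$
*Then the following hold for every $f\in L^p_b$.*

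1. *There are $\frac12$-sparse families $\mathcal S_1,\dots,\mathcal S_{3m}$, each contained in one of the grids, such that*
$$|Tf|\le CAC_r\Big(\sum_{t=1}^{3m}\sum_{Q\in\mathcal S_t}\langle f\rangle_{p,Q}^r1_Q\Big)^{1/r}\quad\text{a.e.}$$
2. *For $p<q<\infty$ and $w\in A_{q/p}$,*
$$\|Tf\|_{L^q(w)}\le C_qAC_r\,[w]_{A_{q/p}}^{\max\{\frac1{q-p},\frac1r\}}\|f\|_{L^q(w)}.$$

*Here $[w]_{A_u}=\sup_B\langle w\rangle_{1,B}\langle w^{1-u'}\rangle_{1,B}^{u-1}$ is the classical characteristic over balls. The constants $C,C_q$ depend only on $\alpha$, the exponents and the geometry, and not on $\mu$.*

Condition (W) is of the type introduced in [LO]. It follows from weak type bounds. Indeed, if $\Phi$ has weak type $(s,s)$ with norm $A_0$, where $s\le p$, and $f$ vanishes outside $B$, then Hölder's inequality gives
$$\mu\{|\Phi f|>A\langle f\rangle_{p,B}\}\le(A_0/A)^s\mu(B).\tag{1.2}$$

The next theorem keeps Lorist's three hypotheses unchanged. Following Hytönen, call $\mu$ *upper doubling* if there is a function $\lambda(x,t)$, nondecreasing in $t$, with
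$$\mu(B(x,t))\le\lambda(x,t)\le C_\lambda\lambda(x,t/2).$$
We write $\lambda(B)=\lambda(x,t)$ for $B=B(x,t)$.

**Theorem B.** *Let $\mu$ be upper doubling, $p_1,p_2\in[1,\infty)$ and $p=\max(p_1,p_2)$. Let $T$ be linear and $r$-sublinear. Suppose that $T$ has weak type $(p_1,p_1)$ with norm $A_1$, that $\mathcal M^\#$ has weak type $(p_2,p_2)$ with norm $A_2$, and that for all balls $B$,*
$$\|Tf\|_{L^\infty(B;Y)}\le A_3\lambda(B)^{-1/p}\|f\|_p\quad\text{if $f$ vanishes outside }2\alpha B\setminus\alpha B.\tag{S}$$
*Then both conclusions of Theorem A hold with $A=A_1+A_2+A_3$ and constants that also depend on $C_\lambda$.*

*If $\mu$ is doubling and $\lambda(B)=\mu(B)$, then (S) holds automatically, with $A_3\lesssim A_1+A_2$.*

Thus Lorist's theorem is the doubling case of Theorem B. The only difference in form is that we use boundedly many dyadic families, whereas [Lo] uses one family drawn from several grids. Without doubling, (S) cannot be omitted (Section 6).

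**Corollary C (non-homogeneous $A_2$ theorem).** *Let $\mu$ be a measure on $\mathbb R^d$ with $\mu(B(x,t))\le t^n$. Let $T$ be an $L^2(\mu)$-bounded Calderón–Zygmund operator with a standard $n$-dimensional kernel, and let $T^\sharp$ be its maximal truncation. Then $T$ and $T^\sharp$ satisfy the sparse bound of Theorem A with $p=r=1$, over the usual shifted dyadic grids. Moreover,*
$$\|T\|_{L^q(w\,d\mu)}+\|T^\sharp\|_{L^q(w\,d\mu)}\lesssim[w]_{A_q}^{\max\{1,\frac1{q-1}\}},\qquad1<q<\infty.$$
*The characteristic may be taken over balls or over cubes.*

The exponent is sharp already for Lebesgue measure. Section 5 proves a more general version in upper doubling metric spaces. The converse, Theorem D, is in Section 6.

**The method.** The usual recursion breaks down because the exceptional set of a ball $B$ is small only relative to a dilate $\beta B$, and so may contain all of $B$. Replacing disjoint cubes by overlapping ones makes the overlap grow under iteration, as noted in [VZ].

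We select each generation globally, which keeps the overlap bounded. A selected set $R$ with $\mu(\beta B)\approx2^j\mu(R)$ need not lose any mass in the next generation, but it loses half of its mass within $j+3$ generations. Its term in the sum carries a factor $2^{-jr/p}$, which pays for this delay. Whitney-type coverings were used for sparse bounds in doubling spaces in [CDPV].

## 2. A covering lemma

We use two standard facts. First, $S$ is metrizable [MS], and hence $\mu$ is outer regular. Second, put $\kappa=5K^2$. By Vitali's lemma, every family of balls of bounded radii has a countable disjoint subfamily whose $\kappa$-dilates cover its union.

**Lemma 2.1.** *Let $\beta\ge8K^3$ and $L=(2K)^6\beta^2$. There is $N\ge1$, depending only on $\beta$ and the geometry, with the following property. Suppose that each ball $B$ is assigned an open set $\Omega_B$ with*
$$\mu(\Omega_B)\le\frac{\mu(\beta B)}{2N}.$$
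*Let $B_0$ be a ball. Then there are open sets $S=U_0\supset U_1\supset\cdots$, with $U_1\subset\beta B_0$, and countable families of balls $\mathcal W_0=\{B_0\},\mathcal W_1,\dots$ such that:*

**(a)** *$\sum_{B\in\mathcal W_k}1_{\beta B}\le N1_{U_k}$ for $k\ge0$, and $\mathcal W_k$ covers $U_k$ for $k\ge1$.*

*Moreover, for $B\in\mathcal W_k$ and $l\ge1$:*

**(b)** *If $B'\in\mathcal W_{k+l}$, $1\le a\le\beta$, and $\beta B'$ meets $aB$, then $\beta B'\subset2KaB$.*

**(c)** *$B\cap\Omega_B\subset U_{k+1}$. If $B'\in\mathcal W_{k+1}$ meets $B$, then $LB'$ contains a point of $\beta B\setminus\Omega_B$.*

**(d)** *$\mu\big(\frac{\beta}{2K}B\cap U_{k+l}\big)\le2^{1-l}\mu(\beta B)$.*

*Proof.* Put $\xi=(2K\beta)^{-1}$ and $\tau=(2K)^{-4}\beta^{-1}$. Start with the constant function $\rho_0=\ell(B_0)$. Given $\rho_k$ and $\mathcal W_k$, define
$$G_{k+1}=\bigcup_{B\in\mathcal W_k}(\Omega_B\cap\beta B),\qquad\rho_{k+1}=\min\{\tau\rho_k,\ \xi\operatorname{dist}(\cdot,S\setminus G_{k+1})\},$$
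where the distance to the empty set is $\infty$. Set $U_{k+1}=\{\rho_{k+1}>0\}$, so that $U_{k+1}\subset G_{k+1}\cap U_k$. By Vitali's lemma, choose a cover $\mathcal W_{k+1}$ of $U_{k+1}$ by balls $B(z,\rho_{k+1}(z))$, $z\in U_{k+1}$, whose $\kappa^{-1}$-dilates are disjoint.

The inequality
$$\rho(x)\le K\big(\rho(y)+\xi d(x,y)\big)\qquad(x,y\in S)$$
holds for constants and for the functions $\xi\operatorname{dist}(\cdot,F)$. It is preserved by minima and by multiplication by $\tau$. So every $\rho_k$ satisfies it. It follows that $U_k$ is open, and that
$$\frac{\ell(B)}{2K}\le\rho_k(y)\le2K\ell(B)\qquad(B\in\mathcal W_k,\ y\in\beta B).\tag{2.1}$$

*Proof of (a).* By (2.1), $\beta B\subset U_k$. Fix $y$. The balls $B\in\mathcal W_k$ with $y\in\beta B$ have centres within $2K\beta\rho_k(y)$ of $y$, and these centres are $\rho_k(y)/(2K\kappa)$-separated. Geometric doubling bounds their number by a constant $N$ that depends only on $\beta$ and the geometry.

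*Proof of (b).* Suppose $y\in\beta B\cap\beta B'$. By (2.1),
$$\ell(B')\le2K\rho_{k+l}(y)\le2K\tau^l\rho_k(y)\le4K^2\tau^l\ell(B).$$
Therefore
$$\operatorname{diam}(\beta B')\le2K\beta\,\ell(B')\le(2K)^{-l}\ell(B).\tag{2.2}$$
Now (b) follows from the quasi-triangle inequality.

*Proof of (c).* If $x\in B\cap\Omega_B$, then a small ball around $x$ lies in $\Omega_B\cap\beta B\subset G_{k+1}$. Hence $\rho_{k+1}(x)>0$.

For the second assertion, let $z'$ be the centre of $B'$. By (b), $z'\in2KB$. There are two cases.

If $\ell(B')\ge\tau\ell(B)/(2K)$, then $\beta B\subset B(z',2K\beta\ell(B))\subset LB'$. Since $\mu(\Omega_B)<\mu(\beta B)$, the required point exists.

Otherwise, (2.1) gives $\ell(B')<\tau\rho_k(z')$, so $\ell(B')=\xi\operatorname{dist}(z',S\setminus G_{k+1})$. Choose $y\notin G_{k+1}$ with
$$d(y,z')<2\ell(B')/\xi=4K\beta\ell(B')<\ell(B).$$
Then $y\in LB'$ and $y\in3K^2B\subset\beta B$. As $y\notin G_{k+1}$, we have $y\notin\Omega_B$.

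*Proof of (d).* For any set $H$ and any $n$, the inclusion $U_{n+1}\subset G_{n+1}$ and (a) give
$$\mu(H\cap U_{n+1})\le\sum_{\substack{B'\in\mathcal W_n\\ \beta B'\cap H\ne\emptyset}}\frac{\mu(\beta B')}{2N}\le\frac12\,\mu\Big(\bigcup_{\substack{B'\in\mathcal W_n\\ \beta B'\cap H\ne\emptyset}}\beta B'\Big).\tag{2.3}$$
For $l\ge1$ put
$$H_l=\Big\{y:\ \operatorname{dist}\big(y,\tfrac\beta{2K}B\big)<(2K)^{1-l}\ell(B)\Big\}.$$
Then $\frac\beta{2K}B\subset H_l\subset H_1\subset\beta B$. Suppose that $B'\in\mathcal W_{k+l}$ and that $\beta B'$ meets $H_{l+1}$. By (2.2), every $y\in\beta B'$ satisfies
$$\operatorname{dist}\big(y,\tfrac\beta{2K}B\big)<K\big((2K)^{-l}+(2K)^{-l}\big)\ell(B).$$
Thus $\beta B'\subset H_l\cap U_{k+l}$, and (2.3) yields
$$\mu(H_{l+1}\cap U_{k+l+1})\le\tfrac12\mu(H_l\cap U_{k+l}).$$
Iterating from $l=1$ proves (d). ∎

## 3. Proof of Theorem A

### 3.1. A refined sparse bound

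A *$\gamma$-enlargement* assigns to each ball $V$ a Borel set $\widehat V$ with $V\subset\widehat V\subset\gamma V$. If $\mu(S)<\infty$ we also allow $V=\widehat V=S$.

An *$\eta$-system* is a countable indexed family of such $V_i$, together with numbers $c_i>0$ and Borel sets $E_i\subset\widehat V_i$, such that
$$\mu(E_i)\ge\eta\mu(\widehat V_i),\qquad\sum_ic_i1_{E_i}\le1.\tag{3.1}$$

**Proposition 3.1.** *Fix a $\gamma$-enlargement with $\gamma\ge2K$. Put $\beta=2K\gamma\alpha$, take $L,N$ from Lemma 2.1, and let $\varepsilon=1/(4N)$. If $T$ is $r$-sublinear and satisfies (W), then every $f\in L^p_b$ admits a $\frac12$-system such that*
$$|Tf|\le A'\Big(\sum_ic_i\Big(\frac1{\mu(\widehat V_i)}\int_{V_i}|f|^p\,d\mu\Big)^{r/p}1_{V_i}\Big)^{1/r}\quad\text{a.e.},\tag{3.2}$$
*where $A'=C(N,p,r)AC_r$.*

*Proof.* Choose $B_0=B(x_0,R)$ such that $f$ vanishes outside $(2K)^{-1}B_0$. For each ball $B$ put
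$$f_B=f1_{\alpha B},\qquad a_B=\langle f_B\rangle_{p,\beta B}.$$
Apply (W) to $f_B$ and the ball $\beta B$. By outer regularity there is an open set $\Omega_B$ with $\mu(\Omega_B)\le2\varepsilon\mu(\beta B)$ and
$$|Tf_B|+\mathcal N_Lf_B\le Aa_B\quad\text{on }\beta B\setminus\Omega_B.\tag{3.3}$$
Apply Lemma 2.1 to these sets.

*Step 1: domination on $B_0$.* By (d), almost every $x\in B_0$ lies in $U_n\setminus U_{n+1}$ for some $n\ge0$. For $1\le k\le n$ choose $B_k\in\mathcal W_k$ containing $x$. By (b), $\alpha B_{k+1}\subset2KB_k\subset\alpha B_k$. Hence
$$f=f_{B_n}+\sum_{k=0}^{n-1}f_{B_k}1_{S\setminus\alpha B_{k+1}}$$
is a decomposition into disjointly supported functions.

By (c), $x\notin\Omega_{B_n}$, so $|Tf_{B_n}(x)|\le Aa_{B_n}$. For $k<n$, (c) provides $y\in LB_{k+1}\cap(\beta B_k\setminus\Omega_{B_k})$. By (3.3),
$$\|T(f_{B_k}1_{S\setminus\alpha B_{k+1}})\|_{L^\infty(B_{k+1};Y)}\le\mathcal N_Lf_{B_k}(y)\le Aa_{B_k}.$$
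There are only countably many finite chains of selected balls, so all exceptional null sets can be discarded at once. By $r$-sublinearity,
$$|Tf|^r\le(AC_r)^r\sum_{k\ge0}\sum_{B\in\mathcal W_k}a_B^r1_B\quad\text{a.e. on }B_0.\tag{3.4}$$

*Step 2: sparseness.* For $B\in\mathcal W_k$ put $V_B=\alpha B$, so that $\widehat V_B\subset\frac\beta{2K}B$. Let $j=j(B)\ge0$ be the integer with
$$2^j\le\mu(\beta B)/\mu(\widehat V_B)<2^{j+1}.$$
Define
$$c_B=2^{-jr/p},\qquad E_B=\widehat V_B\setminus U_{k+j+3}.$$
Then
$$a_B^r\le c_B\Big(\frac1{\mu(\widehat V_B)}\int_{V_B}|f|^p\,d\mu\Big)^{r/p}.$$
By (d), $\mu(\widehat V_B\cap U_{k+j+3})\le2^{-j-2}\mu(\beta B)\le\frac12\mu(\widehat V_B)$. Thus $\mu(E_B)\ge\frac12\mu(\widehat V_B)$.

Also $E_B\subset\beta B\cap(U_k\setminus U_{k+j+3})$. For fixed $j$, a point lies in $U_k\setminus U_{k+j+3}$ for at most $j+3$ values of $k$. So (a) gives
$$\sum_k\sum_{B\in\mathcal W_k}c_B1_{E_B}\le N\sum_{j\ge0}(j+3)2^{-jr/p}=:C_0<\infty.$$
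We call these the *interior terms*.

*Step 3: the complement of $B_0$.* Put $P_i=\gamma^iB_0$, so that $P_i\subset\widehat P_i\subset P_{i+1}$. Let $i\ge1$ and $x\in P_i\setminus P_{i-1}$, and put $B=B\big(x,d(x,x_0)/(2K\alpha)\big)$. Then $f$ vanishes on $\alpha B$, and
$$P_{i+1}\subset B\big(x,2K\gamma^2d(x,x_0)\big)\subset LB.$$
By (W) for the ball $P_{i+1}$, some $y\in P_{i+1}$ has $\mathcal N_Lf(y)\le A\langle f\rangle_{p,P_{i+1}}$. This bounds $|Tf|$ a.e. on $B$. Finitely many such balls $B$ cover $P_i\setminus P_{i-1}$, so
$$|Tf|\le A\mu(\widehat P_i)^{-1/p}\|f\|_p\quad\text{a.e. on }P_i\setminus P_{i-1}.$$

For $n\in\mathbb Z$ let $I_n=\{i\ge1:2^n<\mu(\widehat P_i)\le2^{n+1}\}$, and consider only those $n$ for which $I_n\ne\emptyset$. If $I_n$ is finite, put $V^{(n)}=P_{\max I_n}$. If it is infinite, then $\mu(S)\le2^{n+1}$, and we put $V^{(n)}=S$. The sets $\widehat V^{(n)}$ are nested, have measure in $(2^n,2^{n+1}]$, and
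$$|Tf|^r\le2^{r/p}A^r\sum_n\Big(\frac1{\mu(\widehat V^{(n)})}\int_{V^{(n)}}|f|^p\,d\mu\Big)^{r/p}1_{V^{(n)}}\quad\text{a.e. on }S\setminus B_0.$$
The set $E^{(n)}=\widehat V^{(n)}\setminus\bigcup_{n'\le n-2}\widehat V^{(n')}$ has at least half the measure of $\widehat V^{(n)}$. Two such sets are disjoint if their indices differ by at least $2$. We call these the *exterior terms* and give them coefficient $1$.

Dividing all coefficients by $C_0+2$ gives (3.1) and (3.2), since we may assume $C_r\ge1$. ∎

For Theorem A, take the $L$ and $\varepsilon$ corresponding to $\gamma=\max(\gamma_0,2K)$.

### 3.2. Proof of Theorem A(1)

Use Proposition 3.1 with $\widehat V$ a cube as in (1.1), and assign each term to a grid containing its cube. Sorted by grid and by the parity of $n$, the exterior cubes form at most $2m$ families, each $\frac12$-sparse.

For the interior terms, fix a grid. Let $c_Q$ be the sum of the coefficients of its interior terms with $\widehat V_i=Q$. By (3.1),
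$$\sum_{Q\subset R}c_Q\mu(Q)\le2\mu(R)\quad\text{for every cube }R\text{ of the grid}.\tag{3.5}$$
It remains to dominate $\sum_Qc_Q\langle f\rangle_{p,Q}^r1_Q$ by one sparse sum. We use a standard stopping argument that needs no doubling; compare [La].

All cubes with $c_Q>0$ lie in $\beta B_0$. Only finitely many distinct cubes lie between a given cube and a bounded set. So each cube with $c_Q>0$ lies in a maximal one. Select these maximal cubes. For each selected $R$, select recursively the maximal cubes $P\subsetneq R$ with
$$\langle f\rangle_{p,P}^p>4\langle f\rangle_{p,R}^p\qquad\text{or}\qquad\sum_{Q:\,P\subset Q\subset R}c_Q>8.$$
The cubes of each type cover at most $\frac14\mu(R)$; for the second type use (3.5) and Chebyshev's inequality. Hence the selected family $\mathcal S$ is $\frac12$-sparse.

Consider the cubes $Q\ni x$ whose smallest selected ancestor is $R$. They form a chain, satisfy $\langle f\rangle_{p,Q}^p\le4\langle f\rangle_{p,R}^p$, and have $\sum c_Q\le8$ (note that $c_R\le2$). Therefore
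$$\sum_Qc_Q\langle f\rangle_{p,Q}^r1_Q\le8\cdot4^{r/p}\sum_{R\in\mathcal S}\langle f\rangle_{p,R}^r1_R.\qquad∎$$

### 3.3. Proof of Theorem A(2)

Without doubling, characteristics over balls and over dyadic cubes need not be comparable. We therefore apply Proposition 3.1 again, now with $\widehat V=2KV$.

*A maximal inequality.* Let $\nu$ be a measure that is positive and finite on the sets $\widehat V_i$ of the resulting system. We claim that
$$M_\nu h=\sup_i\frac{1_{\widehat V_i}}{\nu(\widehat V_i)}\int_{V_i}|h|\,d\nu$$
has weak type $(1,1)$ with respect to $\nu$, with norm at most $N+1$.

The exterior sets are nested, so they contribute at most $1$. Next consider the interior balls with $\int_{\alpha B}|h|\,d\nu>t\,\nu(2K\alpha B)$. Go through the generations in order, and retain $B$ if $\alpha B$ misses the $\alpha$-dilates of all retained balls of earlier generations. By Lemma 2.1(a), the retained $\alpha B$ have overlap at most $N$. By Lemma 2.1(b), each discarded $B'$ satisfies $2K\alpha B'\subset2K\alpha B$ for some retained $B$. So the union of all the $2K\alpha B$ has $\nu$-measure at most $N\|h\|_{L^1(\nu)}/t$.

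This proves the claim. By interpolation, $M_\nu$ is bounded on $L^s(\nu)$ for $s>1$, uniformly in $\nu$.

*The weighted estimate.* We now follow the usual argument, as in [Le1, Lo]. Since $r$-sublinearity persists when $r$ decreases, we may assume $r\le q-p$. Put
$$u=q/p,\qquad\sigma=w^{1-u'},\qquad h=|f|^p/\sigma,\qquad s=(q/r)'.$$
Then $\|h\|_{L^u(\sigma)}^u=\|f\|_{L^q(w)}^q$.

Fix $i$, and write $R=\widehat V_i$ and $E=E_i$. Put
$$W=\frac{w(R)\sigma(R)^{u-1}}{\mu(R)^u},\qquad a=\frac{\sigma(R)}{\sigma(E)}\ge1,\qquad b=\frac{w(R)}{w(E)}\ge1.$$
We have $W\le[w]_{A_u}$; if $R=S$, this follows by monotone convergence. Hölder's inequality gives $\mu(E)^u\le w(E)\sigma(E)^{u-1}$, so $ba^{u-1}\le2^uW$. Since $r\le q-p$, we have $a^{r/q}b^{1/s}\le(ba^{u-1})^{1/s}$. Hence
$$\Big(\frac{\sigma(R)}{\mu(R)}\Big)^{r/p}w(R)=W^{r/q}\sigma(R)^{r/q}w(R)^{1/s}\le2^u[w]_{A_u}\,\sigma(E)^{r/q}w(E)^{1/s}.\tag{3.6}$$

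For $g\ge0$ put
$$H_i=\frac1{\sigma(\widehat V_i)}\int_{V_i}h\sigma\,d\mu,\qquad G_i=\frac1{w(\widehat V_i)}\int_{V_i}gw\,d\mu.$$
By (3.2), (3.6), Hölder's inequality and (3.1),
$$\begin{aligned}
(A')^{-r}\int|Tf|^rgw\,d\mu&\lesssim[w]_{A_u}\Big(\sum_ic_iH_i^u\sigma(E_i)\Big)^{r/q}\Big(\sum_ic_iG_i^sw(E_i)\Big)^{1/s}\\
&\le[w]_{A_u}\|M_\sigma h\|_{L^u(\sigma)}^{r/p}\|M_wg\|_{L^s(w)}\\
&\lesssim[w]_{A_u}\|f\|_{L^q(w)}^r\|g\|_{L^s(w)}.
\end{aligned}$$
Duality completes the proof. ∎

## 4. Proof of Theorem B

By Vitali's lemma,
$$\widetilde M_pf(y)=\sup_{B\ni y}\Big(\frac1{\mu(\kappa B)}\int_B|f|^p\,d\mu\Big)^{1/p}$$
has weak type $(p,p)$ with norm at most $1$. The following lemma is an abstract form of the Cotlar inequality of Nazarov, Treil and Volberg [NTV]. It uses their idea of passing to the first doubling dilate of a ball.

**Lemma 4.1.** *Assume the hypotheses of Theorem B and fix $L\ge1$. There are constants $C,D$ such that, for all $f\in L^p_b$ and $t>0$,*
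$$\mathcal N_Lf\le t+\mathcal M^\#f+C(A_1+A_3)\widetilde M_pf$$
*outside a set of measure at most $4D\,\mu\{|Tf|>t\}$.*

*Proof.* Choose $\theta=2^n\ge\max(L,\kappa\alpha)$ and put $D=2C_\lambda^n$. Let $F=\{|Tf|>t\}$. The exceptional set is $\{\widetilde M_11_F>1/(4D)\}$. Fix $y$ outside this set, and a ball $B$ with $y\in LB$.

Put $B_i=\theta^iB$ and $\Theta_i=\mu(B_i)/\lambda(B_i)\in(0,1]$. If $\mu(B_{i+1})>D\mu(B_i)$, then $\Theta_{i+1}\ge2\Theta_i$. So there is a least $k\ge1$ with $\mu(B_{k+1})\le D\mu(B_k)$, and
$$\Theta_i\le2^{i-k}\qquad(1\le i\le k+1).$$

For $0\le i<k$, split $\alpha B_{i+1}\setminus\alpha B_i$ into $n$ dyadic annuli and apply (S) to each. Since $y\in\alpha B_{i+1}$ and $\kappa\alpha B_{i+1}\subset B_{i+2}$,
$$\|T(f1_{\alpha B_{i+1}\setminus\alpha B_i})\|_{L^\infty(B;Y)}\le nA_3\Big(\frac{\mu(B_{i+2})}{\lambda(B_i)}\Big)^{1/p}\widetilde M_pf(y)\lesssim A_3\Theta_{i+2}^{1/p}\widetilde M_pf(y).$$
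Write $P=B_k$. Summing the geometric series gives
$$\|T(f1_{\alpha P\setminus\alpha B})\|_{L^\infty(B;Y)}\lesssim A_3\widetilde M_pf(y).\tag{4.1}$$

We have $y\in P$ and $\mu(\theta P)\le D\mu(P)$. By the choice of $y$, $\mu(F\cap P)\le\frac14\mu(P)$. Hölder's inequality gives $\int_{\alpha P}|f|^{p_1}d\mu\le\mu(\theta P)\widetilde M_pf(y)^{p_1}$. So the weak type of $T$ shows that
$$|T(f1_{\alpha P})|\le(4D)^{1/p_1}A_1\widetilde M_pf(y)$$
outside a set of measure at most $\frac14\mu(P)$. By linearity, on a subset of $P$ of positive measure,
$$|T(f1_{S\setminus\alpha P})|\le t+(4D)^{1/p_1}A_1\widetilde M_pf(y).$$
The essential oscillation of $T(f1_{S\setminus\alpha P})$ on $P$ is at most $\mathcal M^\#f(y)$. Together with (4.1), this proves the lemma. ∎

Now let $f\ne0$ vanish outside a ball $B$. Take $t=C'(A_1+A_2+A_3)\langle f\rangle_{p,B}$ in the lemma, with $C'$ large, and apply (1.2) to $T$, $\mathcal M^\#$ and $\widetilde M_p$. This gives (W) for any prescribed $L$ and $\varepsilon$, with $A\lesssim A_1+A_2+A_3$. Hence Theorem A applies.

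Finally, suppose that $\mu$ is doubling and that $f$ vanishes outside $2\alpha B\setminus\alpha B$. Then
$$\|Tf\|_{L^\infty(B;Y)}\le\operatorname*{ess\,inf}_B|Tf|+\inf_B\mathcal M^\#f\le\sum_{i=1}^2A_i\frac{\|f\|_{p_i}}{\mu(B)^{1/p_i}}\lesssim(A_1+A_2)\frac{\|f\|_p}{\mu(B)^{1/p}}.$$
The last step uses Hölder's inequality and $\mu(2\alpha B)\lesssim\mu(B)$. This is (S). ∎

## 5. Non-homogeneous Calderón–Zygmund operators

Let $d$ be a metric, let $\alpha=2$, and let $\mu$ be upper doubling. After replacing $\lambda$ by a smaller dominating function, we may assume that $\lambda(x,t)\le C_\lambda\lambda(y,t)$ whenever $d(x,y)\le t$; see [VZ, §2.1].

Consider a strongly measurable $\mathcal L(X,Y)$-valued kernel with
$$\|\mathcal K(x,z)\|\le\frac C{\lambda(x,d(x,z))},\qquad\|\mathcal K(x,z)-\mathcal K(x',z)\|\le\frac{\omega(d(x,x')/d(x,z))}{\lambda(x,d(x,z))}.$$
The second bound is required when $d(x,x')<\frac12d(x,z)$, and $\omega$ is nondecreasing with $\sum_{j\ge0}\omega(2^{-j})<\infty$. Let $T$ be linear, with $Tf(x)=\int\mathcal K(x,z)f(z)\,d\mu(z)$ for $f\in L^1_b$ and a.e. $x\notin\operatorname{supp}f$. Put
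$$T^\sharp f(x)=\sup_{t>0}\Big|\int_{S\setminus B(x,t)}\mathcal K(x,z)f(z)\,d\mu(z)\Big|.$$

**Theorem 5.1.** *If $T$ has weak type $(1,1)$, then both conclusions of Theorem A hold for $T$ and for $T^\sharp$, with $p=r=1$.*

*Proof.* Fix $\Lambda\ge1$. Let $x,x',y$ be within distance $\Lambda t$ of one another, and let $E,E'$ be Borel sets with
$$B(x,t/\Lambda)\subset E\subset B(x,\Lambda t),\qquad B(x',t/\Lambda)\subset E'\subset B(x',\Lambda t).$$
We claim that
$$\Big|\int_{S\setminus E}\mathcal K(x,\cdot)f\,d\mu-\int_{S\setminus E'}\mathcal K(x',\cdot)f\,d\mu\Big|\lesssim_\Lambda\widetilde M_1f(y).\tag{5.1}$$
Let $P=B(x,3\Lambda t)$, which contains $E$, $E'$ and $y$. On $P$, both truncated kernels are $O(1/\mu(\kappa P))$. On $2^{j+1}P\setminus2^jP$, their difference is $O(\omega(2^{-j})/\mu(\kappa2^{j+1}P))$. Summing over $j\ge0$ proves (5.1).

Taking $E=E'=2B$ and $x,x',y\in B$ gives $\mathcal M^\#f\lesssim\widetilde M_1f$. The size bound on $\mathcal K$ gives (S). So Theorem B applies to $T$, and Lemma 4.1 shows that every $\mathcal N_L$ has weak type $(1,1)$.

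Next take $x'=y$, $E=E'=B(y,t)$ and $x\in B(y,t/2)$ in (5.1). This gives $T^\sharp f\le\mathcal N_1f+C\widetilde M_1f$, so $T^\sharp$ has weak type $(1,1)$.

Finally, let $x\in B$, $y\in LB$ and $t'>0$. Apply (5.1) with
$$t=\max(t',\ell(B)),\qquad E=2B\cup B(x,t'),\qquad x'=y,\qquad E'=B(y,t).$$
Taking the supremum over $t'$ gives
$$T^\sharp(f1_{S\setminus2B})(x)\le T^\sharp f(y)+C_L\widetilde M_1f(y).$$
So the operator $\mathcal N_L$ associated with $T^\sharp$ also has weak type $(1,1)$. Since $T^\sharp$ is sublinear, Theorem A applies to it. ∎

*Proof of Corollary C.* Take $S=\operatorname{supp}\mu$ and $\lambda(x,t)=t^n$. A standard kernel is scalar and satisfies the above bounds in both variables, with $\omega(t)=Ct^\delta$. By [NTV], an $L^2(\mu)$-bounded operator with such a kernel has weak type $(1,1)$. Apply Theorem 5.1, and extend the weighted bound by density. For the characteristic over cubes, use the $\ell^\infty$ metric and $\lambda(x,t)=Ct^n$. ∎

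## 6. Necessity of the hypotheses

**Condition (S) cannot be dropped.** Let $S=\{-1,0,1\}\subset\mathbb R$, with masses $1,M,1$ and grids of intervals. This measure is upper doubling with $\lambda\equiv M+2$ and $C_\lambda=1$.

Let $Tf(x)=f(-x)$. Then $T$ is an isometry of every $L^p$ and is $r$-sublinear with $C_r=1$. Also $\mathcal M^\#=0$, because a ball $B$ containing two points has $\alpha B=S$.

For $f=1_{\{1\}}$ we have $Tf(-1)=1$. But the only cube containing both $1$ and $-1$ is $S$, and $\langle f\rangle_{p,S}=(M+2)^{-1/p}$. Letting $M\to\infty$ shows that Theorem B fails without (S).

We now show that the weak type bounds for $T$ and $\mathcal N_L$ characterize the refined bound (3.2). The proof adapts the randomization of Laukkarinen and Lorist [LL].

**Theorem D.** *Let $\mu$ be as in §1.1, let $1\le p<\infty$, and let $T$ be linear on $L^p_b$. The following are equivalent.*

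1. *$T$ and all the operators $\mathcal N_L$, $L\ge1$, have weak type $(p,p)$ on $L^p_b$.*
2. *For every enlargement there are $A',\eta>0$ such that each $f\in L^p_b$ satisfies (3.2), with $r=1$, for some $\eta$-system.*

*Proof.* That (1) implies (2) follows from (1.2) and Proposition 3.1.

Assume (2). Since $\mathcal N_L$ increases with $L$, we may take $L\ge\alpha$. By (1.1), choose an enlargement for which $\widehat V$ is a cube containing $\Gamma V$. The constant $\Gamma=\Gamma(K,L)$ is fixed below.

Let $M$ be the maximal operator over all cubes. By Doob's inequality it has weak type $(1,1)$ with norm at most $m+1$, and it is bounded on $L^s$ for $s>1$. Put $M_pf=M(|f|^p)^{1/p}$.

Fix $f\ne0$. Given a Borel set $F_0$ with $0<\mu(F_0)<\infty$, put
$$t^p=\frac{2(m+1)\|f\|_p^p}{\mu(F_0)},\qquad F=F_0\cap\{M_pf\le t\}.$$
Then $\mu(F)\ge\frac12\mu(F_0)$, and every cube $Q$ meeting $F$ has $\langle f\rangle_{p,Q}\le t$. So for every $\eta$-system,
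$$\sum_ic_i\langle f\rangle_{p,\widehat V_i}\,\mu(F\cap\widehat V_i)\le\frac1\eta\int\min(M_pf,t)\,M1_F\,d\mu\lesssim t\mu(F_0).\tag{6.1}$$
The last step is Hölder's inequality with exponents $2p$ and $(2p)'$, together with $\|\min(M_pf,t)\|_{2p}^{2p}\lesssim t^p\|f\|_p^p$.

If $F_0\subset\{|Tf|>s\}$, integrate (3.2) over $F$ and use (6.1). This gives $s\lesssim t$, that is, $s^p\mu(F_0)\lesssim\|f\|_p^p$. So $T$ has weak type $(p,p)$.

To estimate $\mu\{\mathcal N_Lf>s\}$, Vitali's lemma and monotone limits reduce us to sets $F_0=\bigcup_{j=1}^n\kappa LB_j$. Here the balls $LB_j$ are disjoint, and $|T(f1_{S\setminus\alpha B_j})|>s$ on a subset of $B_j$ of positive measure. Partition $F$ into Borel sets $F_j\subset\kappa LB_j$. Choose $g_j\ge0$ supported on that subset of $B_j$, with $\int g_j\,d\mu=\mu(F_j)$.

Let $J$ be a uniformly random subset of $\{1,\dots,n\}$, and put
$$f_J=f1_{S\setminus\bigcup_j\alpha B_j}+2\sum_{j\notin J}f1_{\alpha B_j},\qquad g_J=\sum_{j\in J}g_j.$$
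Then $|f_J|\le2|f|$ and $\mathbb E(f_J\mid j\in J)=f1_{S\setminus\alpha B_j}$. By linearity and the triangle inequality,
$$s\mu(F)\le2\,\mathbb E\int|Tf_J|\,g_J\,d\mu.\tag{6.2}$$

Fix $J$, apply (3.2) to $f_J$, and consider a term with $\int_{V_i}|f_J|^p\,d\mu>0$. We claim that
$$\int_{V_i}g_J\,d\mu\le\mu(F\cap\widehat V_i).$$
This is clear if $V_i=S$. Otherwise, suppose that $V_i$ meets $B_j$ for some $j\in J$. Since $f_J$ vanishes on $\alpha B_j\supset2KB_j$, we must have $\ell(B_j)\le\operatorname{diam}V_i\le2K\ell(V_i)$. For $\Gamma$ large enough, this gives $F_j\subset\kappa LB_j\subset\Gamma V_i\subset\widehat V_i$. Summing over these $j$ proves the claim.

Now (6.1) and (6.2) give $s\lesssim t$ again. Hence $\mathcal N_L$ has weak type $(p,p)$. ∎

If $\mu$ is doubling, the conclusion of Lorist's theorem, for any $r\ge1$, implies (2). To see this, take $c_i=1$ and let $V_i$ be a ball of comparable measure containing the $i$-th cube. Since $\mathcal M^\#\le2\mathcal N_1$, his two weak type hypotheses, with $p_1=p_2=p$ and on $L^p_b$, are necessary for his conclusion.
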